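\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[hdivide={2.5cm,,2.5cm},vdivide={3.5cm,,2.8cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\UD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CE}{\overline{\mathbb{C}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\id}{{\sf id}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Exact conditions for quasiconformal Loewner chains]{Quasiconformal extensions of Loewner chains: exact conditions and the sharp order of the dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}

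\begin{document}

\begin{abstract}
Gumenyuk and Hotta [Math. Z. \textbf{285} (2017), 1063--1089] proved that a chordal Loewner chain extends quasiconformally if its Herglotz function takes values in a fixed hyperbolic disk. We determine all sets of values, and all sets of driving measures, that guarantee such an extension. For chordal chains the decisive quantity is the hyperbolic Lipschitz constant $k$ of the Herglotz function. We prove that the largest possible dilatation $K$ satisfies $\log K\asymp k/(1-k)$ for all $k\in(0,1)$, whereas for one-parameter semigroups $K\asymp(1-k)^{-2}$. For general Loewner chains we obtain a M\"obius invariant necessary and sufficient condition, again with the sharp order of $\log K$.
\end{abstract}

\maketitle

\section{Introduction}

Loewner Theory describes a growing family of conformal maps $(f_t)$ by a function $p$ with non-negative real part, its Herglotz function. In 1972, Becker~\cite{Becker} showed that the elements of a radial Loewner chain in the unit disk $\UD$ have $k$-quasiconformal ($k$-q.c.) extensions if
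\begin{equation}\label{EQ_Becker}
p(z,t)\in U(k):=\{w\colon |w-1|\le k|w+1|\},\qquad 0\le k<1.
\end{equation}
Gumenyuk and Hotta~\cite[Theorem~1.1]{GH} proved the same for chains of chordal type in $\UH:=\{z\colon\Re z>0\}$ and for their evolution families $\varphi_{s,t}:=f_t^{-1}\circ f_s$.

Several generalizations are known. Hotta~\cite{Hotta} showed that \eqref{EQ_Becker} suffices for general Loewner chains. Gumenyuk and Prause~\cite{GP} gave a proof by holomorphic motions, in which $U(k)$ may be replaced by a hyperbolic disk of the same radius with a moving center. For radial chains, Betker~\cite{Betker} had earlier weakened \eqref{EQ_Becker} to
\begin{equation}\label{EQ_Betker}
|p-\overline q|\le k\,|p+q|\quad\text{for some Herglotz function $q$};
\end{equation}
see \cite{Hotta} for a version for general chains. All these are sufficient conditions, and they force the measure in the Herglotz representation of $p$ to be absolutely continuous.

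In this paper we find conditions that are both necessary and sufficient, and we determine how large the dilatation can be under them. For a univalent function $f$, let $\K(f)\in[1,\infty]$ be the least maximal dilatation of a q.c.-extension of $f$ to $\CE$. Thus $f$ has a $k$-q.c. extension if and only if $\K(f)\le(1+k)/(1-k)$. The letters $c$ and $C$, with or without indices, denote positive absolute constants.

After the Preliminaries (Section~\ref{S_prelim}), we prove the following main result. Its three parts are established in Sections~\ref{S_upper}, \ref{S_sharp} and~\ref{S_nec}, respectively.

\begin{theorem}\label{TH_main}
For a Herglotz function $p$ in $\UH$ and $k\in[0,1)$, consider the condition
\begin{equation}\label{EQ_contr}
|p'(z,t)|\,\Re z\le k\,\Re p(z,t)\quad\text{for all $z\in\UH$ and a.e. $t\ge0$}.
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{EQ_contr} holds, then the chordal evolution family $(\varphi_{s,t})$ and every range-normalized Loewner chain $(f_t)$ associated with $p$ satisfy
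$$\log\K(\varphi_{s,t})\le \frac{Ck}{1-k},\qquad \log\K(f_t)\le \frac{Ck}{1-k},\qquad t\ge s\ge0.$$
The extensions of $\varphi_{s,t}$ fix $\infty$, and so do those of $f_t$ if $\bigcup_t f_t(\UH)=\C$.
\item[(ii)] For every $k\in(0,1)$ there is a chordal Loewner chain with $\bigcup_t f_t(\UH)=\C$ that satisfies \eqref{EQ_contr} and
$$\log\K(f_0)\ge \frac{ck}{1-k}.$$
\item[(iii)] Let $\mathcal P$ be any family of holomorphic maps $p\colon\UH\to\UH$ with angular derivative $p'(\infty)=0$. Suppose that $\K$ is bounded on the union of the one-parameter semigroups generated by $p+i\beta$, $p\in\mathcal P$, $\beta\in\R$. Then all $p\in\mathcal P$ satisfy \eqref{EQ_contr} with one and the same $k<1$.
\end{itemize}
\end{theorem}

The functions $p+i\beta$ in (iii) are exactly those that have the same Herglotz measure as $p$. Hence (i) and (iii) characterize the sets of driving measures on $i\R$ that guarantee uniform q.c.-extendibility. We can also say exactly which sets may replace $U(k)$ in \eqref{EQ_Becker}.

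\begin{theorem}\label{TH_sets}
For a set $E\subset\UH$, consider all range-normalized chordal Loewner chains $(f_t)$ whose Herglotz functions take values in $E$. The following are equivalent:
\begin{itemize}
\item[(a)] $f_0$ has a q.c.-extension to $\CE$ for each of these chains;
\item[(b)] $\K(f_t)$ and $\K(\varphi_{s,t})$ are bounded by a constant depending only on $E$;
\item[(c)] $E$ does not contain hyperbolic disks of arbitrarily large radius.
\end{itemize}
\end{theorem}

\begin{remark}
Conditions \eqref{EQ_Becker} and \eqref{EQ_Betker} both imply \eqref{EQ_contr} with some constant less than one, see Remark~\ref{RM_compare}. Unlike them, \eqref{EQ_contr} admits singular driving measures, and $E$ may be the whole half-plane minus a discrete set, see Example~\ref{EX_sing}. When \eqref{EQ_Becker} holds, the bound $(1+k)/(1-k)$ of~\cite{GH} is smaller than ours. By Theorem~\ref{TH_main}\,(ii), no bound polynomial in $1/(1-k)$ is possible under \eqref{EQ_contr}.
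\end{remark}

The upper bound comes from a M\"obius invariant criterion for general Loewner chains. Every infinitesimal generator $G$ in $\UD$ has a driving measure $\nu$ on $\partial\UD$, see \eqref{EQ_repr}. Put
\begin{equation}\label{EQ_WJ}
W(z):=\int\frac{(1-|z|^2)^2}{|\xi-z|^4}\,d\nu(\xi),\qquad
J(z,w):=2\int\frac{|1-z\overline w|^2}{|\xi-z|^2|\xi-w|^2}\,d\nu(\xi),
\end{equation}
and let $M(G)=M(\nu)\in[1,\infty]$ be the least $M\ge1$ such that
$$J(z,w)\le M\big(W(z)+W(w)\big)\quad\text{for all $z,w\in\UD$}.$$

\begin{theorem}\label{TH_general}
\mbox{}
\begin{itemize}
\item[(i)] Let $G$ be a Herglotz vector field in $\UD$ with $M(G(\cdot,t))\le M$ for a.e. $t\ge0$. Then $\log\K\le C(M-1)$ for all elements of the associated evolution family and range-normalized Loewner chains.
\item[(ii)] For every $M>1$ there is such a chain with $\log\K(f_0)\ge c(M-1)$.
\item[(iii)] Let $\mathcal N$ be any set of finite positive measures on $\partial\UD$. Then $\K$ is bounded on the union of all evolution families whose driving measures belong to $\mathcal N$ for a.e. $t$ if and only if $\sup_{\nu\in\mathcal N}M(\nu)<\infty$.
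\end{itemize}
\end{theorem}

In Section~\ref{S_auto} we show that the exponential growth in Theorem~\ref{TH_main} is caused by the dependence of $p$ on $t$. For one-parameter semigroups there is an explicit extension with dilatation $O((1-k)^{-2})$, and this order is sharp.

We do not find the best values of $c$ and $C$. In particular, if $K(k)$ is the supremum of $\K(f_0)$ in Theorem~\ref{TH_main}\,(i), we do not know whether $(1-k)\log K(k)$ has a limit as $k\to1^-$.

\section{Preliminaries}\label{S_prelim}

\subsection{Loewner Theory}
We use the framework of \cite{BCD,CDG} and the terminology of \cite[Sect.\,2]{GH}. A Herglotz vector field $G$ generates an evolution family of univalent self-maps by
\begin{equation}\label{EQ_ODE}
\frac{d}{dt}\varphi_{s,t}(z)=G(\varphi_{s,t}(z),t),\qquad\varphi_{s,s}=\id.
\end{equation}
A Loewner chain $(f_t)$ is associated with it if $f_t\circ\varphi_{s,t}=f_s$. The chain is \textsl{range-normalized} if its \textsl{Loewner range}, the union of the images of all $f_t$, is $\C$, a disk or a half-plane.

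In the chordal case the reference domain is $\UH$, and $G=p$ is a Herglotz function: it is holomorphic in $z$, locally integrable in $t$, and $\Re p\ge0$. If $p$ equals a constant $a\in\UH$ for $t>T$, then
\begin{equation}\label{EQ_chain}
f_t:=\varphi_{t,T}\quad(t\le T),\qquad f_t(z):=z-a(t-T)\quad(t>T)
\end{equation}
is an associated chain with Loewner range $\C$.

The infinitesimal generators in $\UD$ are the functions
\begin{equation}\label{EQ_repr}
G(z)=a-\overline az^2-i\beta z-z\int_{\partial\UD}\frac{\xi+z}{\xi-z}\,d\nu(\xi),
\end{equation}
where $a\in\C$, $\beta\in\R$, and $\nu$ is a finite positive measure, see \cite{AERS}. We call $\nu$ the \textsl{driving measure}. It vanishes exactly when $G$ generates automorphisms.

\subsection{Hyperbolic distortion along the flow}
Let $d$ be the hyperbolic distance of curvature $-1$ and put $\sigma:=\sinh^2(d/2)$. Thus
$$\sigma(z,w)=\frac{|z-w|^2}{(1-|z|^2)(1-|w|^2)}\ \text{ in $\UD$},\qquad \sigma(z,w)=\frac{|z-w|^2}{4\,\Re z\,\Re w}\ \text{ in $\UH$}.$$
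For a self-map $\varphi$ of $\UD$, let $\varphi^\#(z):=(1-|z|^2)|\varphi'(z)|/(1-|\varphi(z)|^2)$.

\begin{lemma}\label{LM_kernel}
The functions \eqref{EQ_WJ} attached to a generator $G$ satisfy
\begin{equation}\label{EQ_WJ2}
\begin{aligned}
W(z)&=-\Re\Big(G'(z)+\frac{2\overline zG(z)}{1-|z|^2}\Big),\\
J(z,w)&=W(z)+W(w)+\Re\Big(G'(z)+G'(w)-2\,\frac{G(z)-G(w)}{z-w}\Big).
\end{aligned}
\end{equation}
If $z\ne w$, $z_t:=\varphi_{s,t}(z)$, $w_t:=\varphi_{s,t}(w)$, and $W_t$, $J_t$ are attached to $G(\cdot,t)$, then for a.e. $t$,
\begin{equation}\label{EQ_rates}
\frac d{dt}\log\varphi_{s,t}^\#(z)=-W_t(z_t),\qquad \frac d{dt}\log\sigma(z_t,w_t)=-J_t(z_t,w_t).
\end{equation}
Moreover, with $ds$ the hyperbolic length on the geodesic segment $[z,w]$,
\begin{equation}\label{EQ_geod}
J(z,w)=\coth\frac{d(z,w)}2\int_{[z,w]}W\,ds,\qquad W(z)\le e^{2d(z,w)}W(w).
\end{equation}
\end{lemma}

\begin{proof}
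Take \eqref{EQ_WJ2} as the definition of $W$ and $J$. Then \eqref{EQ_rates} follows from \eqref{EQ_ODE} by differentiation. In particular, $W$ and $J$ vanish for generators of automorphisms. For $G(z)=-zp(z)$, writing $V(z):=\frac{1+|z|^2}{1-|z|^2}\Re p(z)$, we get
\begin{equation}\label{EQ_radial}
W(z)=V(z)+\Re\big(zp'(z)\big),\qquad J(z,w)=V(z)+V(w)+\Re\Big((z+w)\frac{p(z)-p(w)}{z-w}\Big).
\end{equation}
If $p(z)=(\xi+z)/(\xi-z)$, then $V=(1+|p|^2)/2$ and the last bracket equals $p(z)p(w)-1$. Hence $J(z,w)=\frac12|p(z)+\overline{p(w)}|^2$. Integrating with respect to $\nu$ and using $J(z,z)=2W(z)$, we obtain \eqref{EQ_WJ}.

Let $(\phi_t)$ be the local flow of $G$. The length of $\phi_t([z,w])$ is at least $d(\phi_t(z),\phi_t(w))$, with equality at $t=0$. So both have the same derivative at $t=0$, which by \eqref{EQ_rates} is the identity in \eqref{EQ_geod}. The inequality is Harnack's inequality for the Poisson kernel, squared.
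\end{proof}

By \eqref{EQ_rates}, the functions $W$ and $J$, and hence $M(G)$, are invariant under conjugation by automorphisms of $\UD$.

\subsection{Quasiconformal extensions}
For a univalent function $f$ in $\UD$ put
$$T_f(z,w):=\frac{(1-|z|^2)|f'(z)|\,(1-|w|^2)|f'(w)|}{|f(z)-f(w)|^2}.$$
In $\UH$, replace $1-|z|^2$ by $2\,\Re z$. Then $T_{\id}=1/\sigma$, and for univalent self-maps $\varphi$,
\begin{equation}\label{EQ_chainrule}
T_{f\circ\varphi}(z,w)=\varphi^\#(z)\,\varphi^\#(w)\,T_f(\varphi(z),\varphi(w)).
\end{equation}
We will use the following known facts.
\begin{itemize}
\item[Q1.] If $f_n\to f$ locally uniformly and $f$ is univalent, then $\K(f)\le\liminf\K(f_n)$. This is the compactness of normalized q.c. maps.
\item[Q2.] For a range-normalized chain, $\sup_t\K(f_t)\le\sup_{s\le t}\K(\varphi_{s,t})$, see \cite[Proposition~3.1, Remark~3.2]{GH}.
\item[Q3.] (Goluzin, K\"uhnau; see \cite[\S\S3.2, 9.4]{Pom}.) We have $\sigma T_f\le(1+\sigma)^\kappa$ if $f$ has a $\kappa$-q.c. extension to $\CE$. For arbitrary univalent $f$ this holds with $\kappa=1$.
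\item[Q4.] (Ahlfors and Weill \cite{AW}.) If the Schwarzian satisfies $(1-|z|^2)^2|Sf(z)|\le2\kappa<2$ in $\UD$, then $f$ has a $\kappa$-q.c. extension to $\CE$.
\end{itemize}

A \textsl{polygon} is a Jordan domain with $n\ge4$ marked boundary points, which divide the boundary into \textsl{sides}. We need Teichm\"uller's theorem for polygons, see \cite{Str99,Str02}.

\begin{theorem}\label{TH_Teich}
Let $D_1$, $D_2$ be polygons with $n$ vertices each, matched in cyclic order. Among the q.c. maps of $D_1$ onto $D_2$ respecting this matching there is one with the least dilatation $K_0$. If $K_0>1$, there are holomorphic quadratic differentials $q_1$ on $D_1$ and $q_2$ on $D_2$ with the following properties.

Up to finitely many arcs, $D_1$ is a disjoint union of finitely many rectangles in the metric $|q_1|^{1/2}$, of widths $a_j$ and heights $b_j$. The horizontal segments of each rectangle are crosscuts joining two sides. The extremal map stretches these rectangles onto rectangles of widths $K_0a_j$ and heights $b_j$ in the metric $|q_2|^{1/2}$. Each horizontal segment in $D_2$ is shortest, in this metric, among the crosscuts joining the same two sides.
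\end{theorem}

The last assertion is the minimal length property of closed trajectories \cite[\S17]{Str84}, applied to the double of $D_2$ punctured at the vertices.

\section{Quasiconformal extendibility: the upper bounds}\label{S_upper}

\subsection{A two-point condition}
Simply connected uniform domains are quasidisks \cite{MS}. We need a version of this fact with a polynomial bound for the dilatation, and it is obtained in Step~2 below.

\begin{proposition}\label{PR_twopoint}
Let $M\ge1$ and let $f$ be holomorphic and univalent in a neighbourhood of $\overline\UD$. If
\begin{equation}\label{EQ_twopoint}
T_f(z,w)\le2\,\sigma(z,w)^{-1/M}\quad\text{whenever $\sigma(z,w)\ge1$},
\end{equation}
then $\log\K(f)\le CM$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\Omega:=f(\UD)$, let $a\ne b$ be points of $\partial\Omega$, and let $\gamma\colon[0,\ell]\to\overline\Omega$ be the hyperbolic geodesic from $a$ to $b$, parametrized by Euclidean length. We claim that, with $A:=e^{CM}$,
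\begin{equation}\label{EQ_uniform}
\ell\le A|a-b|,\qquad \min\{s,\ell-s\}\le A\dist(\gamma(s),\partial\Omega).
\end{equation}

Choose consecutive points $w_j=f(z_j)$, $j\in\mathbb Z$, on $\gamma$ with $d(z_j,z_{j+1})=2$, the point $w_0$ being arbitrary. Put $r_j:=(1-|z_j|^2)|f'(z_j)|$. By Koebe's theorems, $r_j\le4\dist(w_j,\partial\Omega)$, and the arcs of $\gamma$ from $w_j$ to $w_{j\pm1}$ have length at most $Cr_j$. If $n:=j-i\ge1$, then $\sigma(z_i,z_j)=\sinh^2n\ge e^{2n-2}$, so \eqref{EQ_twopoint} gives
$$\min\{r_i,r_j\}\le4e^{-n/M}|w_i-w_j|.$$

A \emph{move} of the pair $i<j$ consists in shifting by one the index with the smaller value of $r$. It sweeps an arc of length at most $C_1e^{-n/M}|w_i-w_j|$. Consider a sequence of moves that are either all inward or all outward. Let $L$ be the initial value of $|w_i-w_j|$ plus the length swept so far. The current value of $|w_i-w_j|$ is at most $L$, so a move multiplies $L$ by at most $1+C_1e^{-n/M}$. Each $n$ occurs at most once, and $\sum_{n\ge1}e^{-n/M}\le M$. Therefore, the total length swept is at most $e^{C_1M}$ times the initial value of $|w_i-w_j|$.

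Move inward from $(-m,m)$ until the indices meet, and let $m\to\infty$. This gives the first inequality in \eqref{EQ_uniform}. Now move outward from $(0,1)$ indefinitely. At least one index tends to infinity, so one of the two arcs into which $w_0$ divides $\gamma$ has length at most $Ce^{C_1M}r_0$. This gives the second inequality.

\emph{Step 2.} Fix a finite set $F\subset\partial\Omega$ with at least four points. Let $\Theta_F$ be the extremal sense-reversing q.c. map of $D_1:=\CE\setminus\overline\Omega$ onto $D_2:=\Omega$ that fixes $F$ pointwise, and let $K_0$ be its dilatation. We show that $K_0\le CA^6$.

We may assume that $K_0>1$ and, after a complex conjugation, use Theorem~\ref{TH_Teich}. Put $\rho:=|q_2|^{1/2}$ in $\Omega$ and $\rho:=0$ elsewhere. Then $\|\rho\|_2^2=K_0S$, where $S:=\sum a_jb_j$. Let $\rho^*$ be the uncentered Hardy\,--\,Littlewood maximal function of $\rho$ over disks.

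Let $\gamma^*$ be a horizontal segment of the $j$-th rectangle in $D_1$ not passing through $\infty$. Denote its endpoints by $a,b$, and let $\gamma$ be as in Step~1. For $0<s\le\ell/2$, the disk of radius $s/A$ about $\gamma(s)$ lies in $\Omega$ and in the disk of radius $2s$ about $a$. Since $\rho$ is subharmonic in $\Omega$, it follows that
$$\rho(\gamma(s))\le4A^2\inf_{|\zeta-a|=s/A}\rho^*(\zeta).$$
As $s/A\le|a-b|/2$, the curve $\gamma^*$ crosses all these circles. Integrating in $s$, and treating the other half of $\gamma$ in the same way, we obtain
$$K_0a_j\le\int_\gamma\rho\,|d\zeta|\le8A^3\int_{\gamma^*}\rho^*\,|d\zeta|.$$
Integrate over the height of the rectangle and sum over $j$. By the Cauchy\,--\,Schwarz inequality and the maximal theorem,
$$K_0S\le8A^3\iint_{D_1}\rho^*|q_1|^{1/2}\le CA^3\|\rho\|_2\,S^{1/2}=CA^3K_0^{1/2}S.$$
Hence $K_0\le CA^6$.

Finally, let $F$ increase to a dense subset of $\partial\Omega$. A subsequence of the maps $\Theta_F$ converges uniformly on $\overline{D_1}$ to a sense-reversing q.c. map $\Theta$ with dilatation at most $CA^6$ that fixes $\partial\Omega$ pointwise. The formula $\Theta^{-1}(f(1/\overline z))$, $|z|>1$, gives the required extension.
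\end{proof}

\subsection{General Herglotz vector fields}

\begin{proof}[\textbf{Proof of Theorem~\ref{TH_general}\,(i)}]
By Q2, it suffices to consider $\varphi:=\varphi_{s,t}$. We first check \eqref{EQ_twopoint}. Let $\sigma(z,w)\ge1$ and put $\sigma_u:=\sigma(z_u,w_u)$, in the notation of Lemma~\ref{LM_kernel}. By \eqref{EQ_rates} and the definition of $M(G)$,
$$\varphi_{s,u}^\#(z)\,\varphi_{s,u}^\#(w)\le(\sigma_u/\sigma_s)^{1/M},\qquad s\le u\le t.$$
Let $u$ be the last moment in $[s,t]$ with $\sigma_u\ge1$. Then either $u=t$ or $\sigma_u=1$. In both cases $T_{\varphi_{u,t}}(z_u,w_u)\le2/\sigma_u$, in the second one by Q3. Now \eqref{EQ_chainrule} gives $T_\varphi(z,w)\le2\sigma_s^{-1/M}$.

The generator $-z$ has $M=1$ by \eqref{EQ_WJ2}. Running its flow first, we see that the same estimate holds for $\varphi(rz)$, $0<r<1$. Proposition~\ref{PR_twopoint} and Q1 yield $\log\K(\varphi)\le CM$. This proves the assertion when $M-1\ge1/240$.

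Suppose that $M-1<1/240$. For a generator $G$ with $M(G)\le M$ consider
$$g(z):=G'(z)+G'(0)-2\,\frac{G(z)-G(0)}{z}=\frac{G'''(0)}6z^2+\dots$$
By \eqref{EQ_WJ2} and \eqref{EQ_geod}, $\Re g(z)\le10(M-1)W(0)$ for $|z|\le1/2$. Carath\'eodory's coefficient estimate gives $|G'''(0)|\le480(M-1)W(0)$. Under conjugation by automorphisms, $G'''$ transforms as a quadratic differential. Therefore,
$$(1-|z|^2)^2|G'''(z)|\le480(M-1)W(z)\quad\text{for all $z\in\UD$}.$$
Since $\frac d{du}S\varphi_{s,u}(z)=G'''(z_u,u)\,\varphi_{s,u}'(z)^2$, we get from \eqref{EQ_rates}
$$(1-|z|^2)^2|S\varphi(z)|\le480(M-1)\int_s^tW_u(z_u)\,\varphi^\#_{s,u}(z)^2\,du\le240(M-1).$$
By Q4, $\varphi$ has a $\kappa$-q.c. extension with $\kappa=120(M-1)<1/2$. Hence $\log\K(\varphi)\le3\kappa$.
\end{proof}

\subsection{Herglotz functions that contract the hyperbolic metric}

\begin{lemma}\label{LM_BP}
Let $\tau\in\overline\UD$ and $k\in[0,1)$. Let $p\colon\UD\to\UH$ be holomorphic and $k$-Lipschitz in the hyperbolic metrics. Then $G(z):=(\tau-z)(1-\overline\tau z)p(z)$ satisfies $M(G)\le(1+k)/(1-k)$.
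\end{lemma}

\begin{proof}
By continuity in $\tau$ we may assume that $\tau\in\UD$, and by conjugation that $\tau=0$. Then \eqref{EQ_radial} applies. From $(1-|z|^2)|p'|\le2k\,\Re p$ we get $|zp'(z)|\le kV(z)$, so $W\ge(1-k)V$. Furthermore, $\sigma(p(z),p(w))\le k^2\sigma(z,w)$ by the convexity of $\sinh$, and $|z+w|^2\le(1+|z|^2)(1+|w|^2)$. Consequently,
$$\Big|(z+w)\frac{p(z)-p(w)}{z-w}\Big|\le2k\sqrt{V(z)V(w)}.$$
Thus $J(z,w)\le(1+k)(V(z)+V(w))$, and the lemma follows.
\end{proof}

In particular, the bound in Theorem~\ref{TH_main}\,(i) also holds for radial chains and for a Denjoy\,--\,Wolff point that depends on $t$.

\begin{proof}[\textbf{Proof of Theorem~\ref{TH_main}\,(i)}]
The Cayley map turns $p$ into the vector field $\frac12(1-z)^2p\big(\frac{1+z}{1-z},t\big)$ in $\UD$. Condition \eqref{EQ_contr} means that $p(\cdot,t)$ is $k$-Lipschitz in the hyperbolic metric or is an imaginary constant. So the estimates follow from Lemma~\ref{LM_BP} and Theorem~\ref{TH_general}\,(i), with $M-1=2k/(1-k)$.

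Since $\Re\varphi_{s,t}(z)\ge\Re z$, the extension of $\varphi_{s,t}$ fixes $\infty$. Therefore, the point $f_t(\infty)\in\partial f_t(\UH)$ does not depend on $t$, and it lies outside the Loewner range. If this range is $\C$, then $f_t(\infty)=\infty$.
\end{proof}

\begin{remark}
Integrating \eqref{EQ_contr} along a trajectory gives $|\varphi_{0,t}'(1)|\le(\Re\varphi_{0,t}(1))^k$. By \cite[Theorem~1.6]{CDG}, the Loewner range of every associated chain is therefore $\C$ if $\Re\varphi_{0,t}(1)\to\infty$. This happens, for instance, when $\inf\Re p>0$, as in \eqref{EQ_Becker}.
\end{remark}

\begin{remark}\label{RM_compare}
By the Schwarz\,--\,Pick Lemma, \eqref{EQ_Becker} implies \eqref{EQ_contr} with the same $k$, and this remains true if the center of the disk moves.

Suppose now that \eqref{EQ_Betker} holds with $k>0$ and $\Re p>0$. For $g:=(p+q)/2$ it reads $|\Re p-g|\le k|g|$. Hence $(1-k)|g|\le\Re p\le(1+k)|g|$ and $|\arg g|\le\arcsin k=:\alpha\pi/2$. The function $z^\alpha$ satisfies \eqref{EQ_contr} with constant $\alpha$, and hence so does $g$. Applying the Schwarz\,--\,Pick Lemma to $p-(1-k)g$, we get
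$$\Re p-|p'|\,\Re z\ge(1-k)(1-\alpha)\,\Re g\ge\frac{(1-k)(1-\alpha)\sqrt{1-k^2}}{1+k}\,\Re p.$$
So \eqref{EQ_Betker} also implies \eqref{EQ_contr}, with a different constant.
\end{remark}

\section{Sharpness of the dilatation bound}\label{S_sharp}

The main step is the following construction.

\begin{proposition}\label{PR_example}
For every sufficiently large integer $n$ there is a chordal Loewner chain with Loewner range $\C$ that satisfies \eqref{EQ_contr} with $k=1-c_*/n$ and has $\K(f_0)\ge c\,2^n$.
\end{proposition}

The Herglotz function $1/(2z)$ generates a straight slit, and in the variable $\zeta=z^2$ its flow is a translation. We add a small driving measure, which thickens the slit and makes \eqref{EQ_contr} hold. The measure is chosen to avoid $2^n$ points that move with the flow. As a result, the thickened slit retains $2^n$ narrow necks.

\subsection{The vector field}
Put
$$N:=2^n,\qquad\varepsilon:=9^{-n},\qquad\delta:=\varepsilon^3,\qquad\eta:=c_0/n,$$
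where $c_0\in(0,1)$ is a small constant to be fixed below. Let $\Pi:=\{\zeta\colon\Im\zeta>0\}$.

Given $\omega_1,\dots,\omega_N\in\Pi$, let $F:=\{\omega_1,\dots,\omega_N\}\cup[0,\infty)$. Denote by $\varrho$ the convolution of $(\dist(\cdot,F)-\delta/2)_+$ with a fixed smooth probability density supported in $\{|\zeta|\le\delta/4\}$. Then $\varrho$ is smooth and $1$-Lipschitz, it vanishes within distance $\delta/4$ of $F$, and
$$\dist(\zeta,F)-\delta\le\varrho(\zeta)\le\dist(\zeta,F)\le|\zeta|.$$
Define
$$B(\zeta):=\eta\,\varrho(\zeta)\big(|\zeta|^{-1}+|\zeta|^{-1/2}\big),\qquad P(\zeta):=1+\int_0^\infty\frac{\zeta}{\zeta+s}\,\frac{B(-s)}s\,ds.$$
The function $B$ is smooth, vanishes for $|\zeta|\le\delta/4$, and satisfies
\begin{equation}\label{EQ_B}
0\le B\le\eta(1+|\zeta|^{1/2}),\qquad|\nabla B|\le2\eta\big(|\zeta|^{-1}+|\zeta|^{-1/2}\big).
\end{equation}
The function $P$ is holomorphic in $\C\setminus(-\infty,0]$, and $P|_\Pi$ extends smoothly to $\overline\Pi$. Moreover, $\Im P\ge0$ in $\Pi$ and $\Im P=\pi B$ on $\R$.

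We claim that for every choice of the points $\omega_j$,
\begin{equation}\label{EQ_P}
|P(\zeta)-1|\le C\eta\,(n+|\zeta|^{1/2}).
\end{equation}
Let $R:=|\zeta|$. For $s\le R/2$ we have $|\zeta/(\zeta+s)|\le2$, and this range contributes at most $C\eta(\log^+(2R/\delta)+\sqrt R)$. For $s\ge2R$ we have $|\zeta/(\zeta+s)|\le2R/s$, and the contribution is at most $C\eta(1+\sqrt R)$. On $[R/2,2R]$, the function $g(s):=B(-s)/s$ satisfies $R|g|+R^2|g'|\le C\eta(1+\sqrt R)$. Write $g(s)=g(R)+(g(s)-g(R))$, and note that $|\int_{R/2}^{2R}(\zeta+s)^{-1}ds|\le C$ and $|\zeta+s|\ge|s-R|$. So this range also contributes at most $C\eta(1+\sqrt R)$, which proves \eqref{EQ_P}.

If $c_0$ is small, it follows that
\begin{equation}\label{EQ_small}
|P(\zeta)-1|+\pi B(\zeta)\le1/4\quad\text{for $\zeta\in\overline\Pi$, $|\zeta|\le10$}.
\end{equation}

Let $\mathcal C$ be the middle-thirds Cantor set in $[-2,-1]$, and let $e_1,\dots,e_N$ be the left endpoints of its intervals of generation $n$. They are at least $2\cdot3^{-n}$ apart. Consider the system
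$$\dot\omega_j=P(\omega_j),\qquad\omega_j(0)=e_j+i\varepsilon,\qquad j=1,\dots,N,$$
in which $P$ is built from the current positions of all the points. The right-hand side is continuous on $\Pi^N$, and $\Im\omega_j$ does not decrease. By Peano's theorem and \eqref{EQ_small}, there is a solution on $[0,4]$, and
\begin{equation}\label{EQ_location}
\Re\omega_j(t)\ge-2,\qquad 1\le\Re\omega_j(4)\le4,\qquad0<\Im\omega_j(4)\le2.
\end{equation}
We fix such a solution and write $F_t$, $\varrho_t$, $B_t$, $P_t$ for the corresponding objects.

\subsection{Lemmas}

\begin{lemma}\label{LM_flow}
If $c_0$ is small enough, then for each $t\in[0,4]$ there is a q.c. automorphism $\Psi_t$ of $\C$ with maximal dilatation at most $2$ that commutes with complex conjugation and satisfies $\Psi_t(\omega_j(0))=\omega_j(t)$ for all $j$. Moreover, every bounded interval $I\subset(-\infty,0]$ contains a point $\xi$ with $\dist(\xi,F_t)\ge c_1|I|$.
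\end{lemma}

\begin{proof}
Consider the vector field $Z_t:=P_t-i\pi B_t$ on $\overline\Pi$. It is continuous in $(\zeta,t)$ together with its first derivatives in $\zeta$, it is real on $\R$, and it grows sublinearly. Hence its flow $\Psi_t$ consists of diffeomorphisms of $\overline\Pi$. Since $B_t(\omega_j(t))=0$, the curves $\omega_j$ are trajectories of this flow.

We estimate the dilatation as in the theory of q.c. flows \cite{Reimann}. By the variational equation, the logarithm of the ratio of the singular values of $D\Psi_t(\zeta)$ grows at a rate not exceeding $2|\overline\partial Z_t|=\pi|\nabla B_t|$, evaluated at $\Psi_t(\zeta)$. Outside the unit disk, $|\nabla B_t|\le4\eta$. By \eqref{EQ_small}, a trajectory that meets the unit disk stays in $\{|\zeta|\le10\}$ throughout $[0,4]$, and its real part increases with speed at least $3/4$. So, by \eqref{EQ_B}, along every trajectory
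$$\int_0^4|\nabla B_t|\,dt\le16\eta+\frac{16\eta}3\int_{-1}^1\frac{d\xi}{\max\{|\xi|,\delta/4\}}\le C\eta n=Cc_0.$$
For small $c_0$ the dilatation is therefore at most $2$. Extend $\Psi_t$ to $\C$ by reflection.

By quasisymmetry \cite[Theorem~3.5.3]{AIM}, there is an absolute increasing function $\theta$ with $\theta(0^+)=0$ such that
\begin{equation}\label{EQ_qs}
\frac{|\Psi_t(\zeta)-\Psi_t(\zeta_1)|}{|\Psi_t(\zeta)-\Psi_t(\zeta_2)|}\le\theta\Big(\frac{|\zeta-\zeta_1|}{|\zeta-\zeta_2|}\Big).
\end{equation}
Let $I'$ be the middle third of $I$ and $I_0:=\Psi_t^{-1}(I')$. The set $\mathcal C$ is porous, so there is $\xi_0\in I_0$ with $\dist(\xi_0,\mathcal C)\ge c|I_0|$. Put $\xi:=\Psi_t(\xi_0)$. Apply \eqref{EQ_qs} with $\zeta=\xi_0$, with $\zeta_1$ either endpoint of $I_0$, and with $\zeta_2=\omega_j(0)$. This gives $|I'|\le C|\xi-\omega_j(t)|$. Also, $\dist(\xi,[0,\infty))\ge|I|/3$.
\end{proof}

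From now on $c_0$ is fixed. For $z\in\UH$ and $t\in[0,4]$ put
$$p_0(z,t):=\frac{P_t(z^2)}{2z}=\frac1{2z}+\int_0^\infty\frac{z\,b(v)}{z^2+v^2}\,dv,\qquad b(v):=\eta\,\varrho_t(-v^2)\,(v^{-3}+v^{-2}).$$

\begin{lemma}\label{LM_contr}
If $n$ is large, then $|p_0'(z,t)|\,\Re z\le(1-c_*/n)\,\Re p_0(z,t)$ whenever $\Re z\ge\varepsilon/4$ and $t\in[0,4]$.
\end{lemma}

\begin{proof}
We suppress $t$. Write $z=x+iy$, where by symmetry $y\ge0$, and put $R:=|z|$ and $\Lambda:=R^{-2}+R^{-1}$. Let $\mu$ be the measure on $\R$ with density $b(|v|)/2$ and an atom of mass $1/2$ at the origin. Then
\begin{equation}\label{EQ_mu}
\Re p_0(z)=\int\frac{x\,d\mu(v)}{|z-iv|^2},\qquad p_0'(z)=-\int\frac{d\mu(v)}{(z-iv)^2}.
\end{equation}
The function $b$ vanishes on $(0,\sqrt\delta/2]$, and
$$0\le b(v)\le\eta(v^{-1}+1),\qquad|b'(v)|\le5\eta(v^{-2}+v^{-1}).$$
In particular, $b$ is $20\eta\Lambda$-Lipschitz on $[R/2,\infty)$.

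Apply Lemma~\ref{LM_flow} to $I=[-(R+x)^2,-R^2]$. We find $v_0\in[R,R+x]\subset[y,y+2x]$ with $\varrho(-v_0^2)\ge2c_1Rx-\delta$. For large $n$ this is at least $c_1Rx$, because $Rx\ge\varepsilon^2/16$. Hence
\begin{equation}\label{EQ_b0}
b_0:=b(v_0)\ge c\,\eta\,x\Lambda.
\end{equation}
By the Lipschitz bound, $b\ge b_0/2$ on an interval $[v_0,v_0+c_2x]\subset[y,y+3x]$. Put $\alpha:=\arg(z-iv)$, so that $|d\alpha|=x\,dv/|z-iv|^2$. As $v$ runs over this interval, $\alpha$ runs over an interval of length at least $c_2/10$. By \eqref{EQ_mu}, for a suitable $\vartheta\in\R$,
\begin{equation}\label{EQ_defect}
\Re p_0(z)-x|p_0'(z)|=\int\frac{x\,(1-\cos(2\alpha-\vartheta))}{|z-iv|^2}\,d\mu(v)\ge c\,b_0.
\end{equation}

It remains to estimate
$$\Re p_0(z)\le\frac{x}{2R^2}+\int_0^\infty\frac{x\,b(v)}{|z-iv|^2}\,dv.$$
The range $v\le R/2$ contributes at most $Cx\eta(n+R)/R^2\le Cx\Lambda$, and the range $v\ge2R$ at most $Cx\eta\Lambda$. For the range $R/2<v<2R$ we distinguish two cases.

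If $R\le2$, we use $b(v)\le b_0+20\eta\Lambda(|v-y|+2x)$. Since $\log(R/x)\le Cn$, the contribution is at most
$$\pi b_0+C\eta\,x\Lambda\,(1+\log(R/x))\le\pi b_0+Cx\Lambda.$$
If $R>2$, then $b\le2\eta$ on this range. Moreover, $\varrho(-v_0^2)\ge v_0^2-2-\delta\ge v_0^2/3$ by \eqref{EQ_location}, so $b_0\ge\eta/3$. The contribution is then at most $6\pi b_0$.

In view of \eqref{EQ_b0}, we have shown that $\Re p_0(z)\le Cb_0/\eta$. Together with \eqref{EQ_defect}, this proves the lemma.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[\textbf{Proof of Proposition~\ref{PR_example}}]
Set $p(z,t):=p_0(z+\varepsilon/4,t)$ for $t\le4$ and $p:=1$ for $t>4$. By Lemma~\ref{LM_contr}, this Herglotz function satisfies \eqref{EQ_contr} with $k=1-c_*/n$. For the chain \eqref{EQ_chain} we have $f_0(z)=\varphi(z+\varepsilon/4)-\varepsilon/4$, where $\varphi$ is the map generated by $p_0$ on $[0,4]$. So we must estimate from below the dilatation $K$ of any q.c.-extension of the restriction of $\varphi$ to $\{\Re z>\varepsilon/4\}$.

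The arc $A:=\{\sqrt{\xi+i\varepsilon}\colon-2\le\xi\le-1\}$ lies in $\{\Re z\ge\varepsilon/3,\ \Im z\ge1,\ |z|\le3/2\}$. Let $A^*$ be its complex conjugate, and let $\Gamma$ be the family of curves in $\CE$ joining $A$ to $A^*$. The metric equal to $1/2$ in $\{|z|<3\}$ and to $0$ elsewhere is admissible for $\Gamma$. Hence the modulus of $\Gamma$ is at most $9\pi/4$.

The continuum $\varphi(A)$ contains the points $a_j:=\sqrt{\omega_j(4)}\in\Pi$, and by symmetry $\varphi(A^*)$ contains the points $\overline{a_j}$. By \eqref{EQ_qs},
$$|\omega_j(4)-\overline{\omega_j(4)}|\le\theta(3^{-n})\,|\omega_j(4)-\omega_i(4)|,\qquad i\ne j.$$
The square root is bi-Lipschitz on $[1,4]\times[-2,2]$. So for large $n$, the numbers $r_j:=|a_j-\overline{a_j}|$ satisfy $5r_j\le|a_j-a_i|\le|a_j-\overline{a_i}|$ for all $i\ne j$. Therefore, the $N$ annuli $r_j<|w-a_j|<2r_j$ are disjoint, and every concentric circle in each of them meets both $\varphi(A)$ and $\varphi(A^*)$. It follows that the image of $\Gamma$ has modulus at least $N(\log2)/(2\pi)$. Thus $K\ge c\,2^n$.
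\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{TH_main}\,(ii) and~\ref{TH_general}\,(ii)}]
There is an absolute constant $k_0<1$ such that for $k\ge k_0$ the assertion follows from Proposition~\ref{PR_example} with $n:=\lfloor c_*/(1-k)\rfloor$.

For $k<k_0$ take $p(z):=z^k$ and $f_t(z):=z^{1-k}/(1-k)-t$. Then \eqref{EQ_contr} holds, and the Loewner range is $\C$. As $x\to+\infty$, we have $\sigma(1,x)T_{f_0}(1,x)\sim(1-k)^2x^k$ and $\sigma(1,x)\sim x/4$. By Q3,
$$\log\K(f_0)\ge\log\frac{1+k}{1-k}\ge2k\ge\frac{2(1-k_0)k}{1-k}.$$
This proves Theorem~\ref{TH_main}\,(ii). Theorem~\ref{TH_general}\,(ii) follows by Lemma~\ref{LM_BP}, with $k:=(M-1)/(M+1)$.
\end{proof}

\section{Necessity of the conditions}\label{S_nec}

\subsection{Chordal driving measures}

\begin{proof}[\textbf{Proof of Theorem~\ref{TH_main}\,(iii)}]
Let $K$ be the bound in the hypothesis. The K\oe nigs function $h$ of the semigroup generated by $p+i\beta$ satisfies $h'=1/(p+i\beta)$. As $p'(\infty)=0$, the semigroup is parabolic, and so $h(\UH)$ lies in no horizontal strip \cite[Theorem~2.1]{CD}. Hence the chain $(h-t)$ is range-normalized, and $\K(h)\le K$ by Q2.

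Suppose that $x_n|p_n'(z_n)|/\Re p_n(z_n)\to1$ for some $p_n\in\mathcal P$ and $z_n=x_n+iy_n\in\UH$. Define $g_n$ by
$$g_n(1)=0,\qquad g_n'(z)=\frac{\Re p_n(z_n)}{p_n(x_nz+iy_n)-i\,\Im p_n(z_n)}.$$
Up to affine maps, $g_n$ is one of the above K\oe nigs functions, so $\K(g_n)\le K$. The functions $g_n'$ are self-maps of $\UH$ fixing $1$, and $|g_n''(1)|\to1$. Therefore, a subsequence of $(g_n)$ converges to a function $g$ whose derivative is an automorphism of $\UH$ fixing $1$. By Q1, $\K(g)\le K$.

If $g'(z)=z$, then $g(i)=g(-i)$. Otherwise $g'(z)=i\alpha+\gamma/(z-iy_0)$ with $\alpha,y_0\in\R$ and $\gamma>0$. In that case $g(x+iy_0)\to\infty$ both as $x\to0^+$ and as $x\to+\infty$. So $g$ never extends to a homeomorphism of $\CE$, which is a contradiction.
\end{proof}

\subsection{Sets of values}
Domains satisfying condition (c) of Theorem~\ref{TH_sets} are the Bloch subdomains of Beardon, Carne, Minda and Ng~\cite{BCMN}. They showed that holomorphic maps into such domains are strict contractions, and we recall the short argument below.

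\begin{proof}[\textbf{Proof of Theorem~\ref{TH_sets}}]
Suppose that $E$ contains no hyperbolic disk of radius $R$, and let $p\colon\UH\to E$ be holomorphic. For each $z$ there is $a\in\UH\setminus E$ with $d(a,p(z))\le R$. At the point $p(z)$, the ratio of the hyperbolic densities of $\UH$ and $\UH\setminus\{a\}$ is at most $k:=u/\sinh u<1$, where $u:=\log\coth(R/2)$. The Schwarz\,--\,Pick Lemma gives \eqref{EQ_contr}. So (c) implies (b) by Theorem~\ref{TH_main}\,(i). Clearly, (b) implies (a).

Assume that (c) fails. For each $n\ge2$, the set $E$ contains a hyperbolic disk of radius $\log n$, with center $a_n+ib_n$, say. The function $q_n(z):=(n+z)/(1+nz)$ maps $\UH$ onto the hyperbolic disk of radius $\log n$ centered at $1$. Let $\psi_n$ be the time-one map of the vector field $q_n$. Then $|\psi_n(z)-z|\le n$ in $\UH$. The map $\psi_n$ is univalent in $\{\Re z>-1/n\}$, since $\Re q_n>0$ there. As $q_n\to1/z$, we have $\psi_n\to\sqrt{z^2+2}$ locally uniformly in $\UH$.

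Put $\Phi_1:=\id$ and $\Phi_n(z):=\Phi_{n-1}(r_n\psi_n(z/r_n))$. Each $\Phi_n$ is conformal near every point of $\UH\cup i\R$. Hence we can choose $r_n>0$ inductively, starting from $r_1:=1$, so small that
$$nr_n\le\frac{r_{n-1}}{2n},\qquad\frac{r_n(1+|b_n|)}{a_n}\le2^{-n},\qquad\sup_{|z|\le n}\Big|\frac{\Phi_{n-1}(r_nz)-\Phi_{n-1}(0)}{r_n\Phi_{n-1}'(0)}-z\Big|\le\frac1n.$$
Let $t_n:=\sum_{m\ge n}r_m/a_m$. Let $v$ be the continuous function on $[0,t_2]$ with $v(0)=0$ and slope $b_n$ on $(t_{n+1},t_n]$. Define
$$p(z,t):=a_n\,q_n\Big(\frac{z-iv(t)}{r_n}\Big)+ib_n\quad\text{for $t\in(t_{n+1},t_n]$},$$
and $p:=a_2+ib_2$ for all other $t$. This is a Herglotz function with values in $E$.

Passing to the variable $z-iv(t)$, we see that the chain \eqref{EQ_chain} with $T=t_2$ satisfies
$$f_0-iv(t_2)=\Phi_n\circ\chi_n,\qquad\chi_n:=\varphi_{0,t_{n+1}}-iv(t_{n+1}),$$
and that $|\chi_n(z)-z|\le\sum_{m>n}mr_m\le r_n/n$. Consequently,
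$$\frac{f_0(r_nz)-iv(t_2)-\Phi_{n-1}(0)}{r_n\Phi_{n-1}'(0)}\longrightarrow\sqrt{z^2+2}$$
locally uniformly in $\UH$. The limit maps $\UH$ onto a slit half-plane. By Q1, $\K(f_0)=\infty$, so (a) fails.
\end{proof}

\begin{example}\label{EX_sing}
Let $X\subset\UH$ be a closed discrete set that meets every hyperbolic disk of radius $1$. Theorem~\ref{TH_sets} applies to $E:=\UH\setminus X$. If $p\colon\UH\to E$ is a universal covering, its angular limits lie in $i\R\cup X\cup\{\infty\}$, and each value is attained on a null set. Hence $\Re p=0$ a.e. on $i\R$, and the driving measure is singular. Inner functions that contract the hyperbolic metric are studied in \cite{AAN}, and Nicolau~\cite{Nicolau} describes the Herglotz measures of all strict contractions.
\end{example}

\subsection{General driving measures}

\begin{proof}[\textbf{Proof of Theorem~\ref{TH_general}\,(iii)}]
Sufficiency is contained in (i). Conversely, suppose that all elements of the evolution families in question have $\kappa$-q.c. extensions, $\kappa<1$. Fix a generator $G$ with driving measure $\nu\in\mathcal N$, and let $(\phi_t)$ be its semigroup.

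Every automorphism of $\UD$ is the time-one map of a generator $G_0$ with zero driving measure. It is therefore the limit of the time-$1/n$ maps of $G+nG_0$. By Q1, every finite composition of automorphisms and maps $\phi_t$ has a $\kappa$-q.c. extension.

Put $m:=2/(1-\kappa)$ and $\ell_1:=8m$. Choose $\ell_2>\ell_1$ so that the numbers $\sigma_i:=\sinh^2(\ell_i/2)$ satisfy $\sigma_2>(2\sigma_1)^m$. We claim that there is $\ell\in[\ell_1,\ell_2]$ such that
\begin{equation}\label{EQ_good}
J(z,w)\le m\big(W(z)+W(w)\big)\quad\text{whenever $d(z,w)=\ell$}.
\end{equation}

Otherwise, for each $\ell\in[\ell_1,\ell_2]$ some pair at distance $\ell$ satisfies the opposite strict inequality. This inequality persists if we follow the flow of $G$ for a short time forward or backward, and meanwhile the distance runs over an open interval containing $\ell$. Finitely many such intervals cover $[\ell_1,\ell_2]$. Pairs at equal distance are related by an automorphism, so the corresponding pieces of the flow can be joined. By \eqref{EQ_rates}, we obtain a composition $\varphi$ as above and points $z,w$ with
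$$\sigma(z,w)=\sigma_2,\qquad\sigma(\varphi(z),\varphi(w))=\sigma_1,\qquad\varphi^\#(z)\varphi^\#(w)\ge(\sigma_1/\sigma_2)^{1/m}.$$
By \eqref{EQ_chainrule} and Q3, $\sigma_2^{-1/m}/\sigma_1\le T_\varphi(z,w)\le2\sigma_2^{-2/m}$. This contradicts the choice of $\ell_2$ and proves the claim.

Put $a:=\ell/2\in[4m,\ell_2/2]$. Let $u(s)$ be the restriction of $W$ to a geodesic parametrized by hyperbolic length. By \eqref{EQ_geod} and \eqref{EQ_good},
$$\int_{s-a}^{s+a}u\le m\big(u(s-a)+u(s+a)\big)\quad\text{for all $s\in\R$}.$$
Integrating over an interval $[s_1,s_2]$ of length at least $a$ gives
$$a\int_{s_1}^{s_2}u\le2m\int_{s_1}^{s_2}u+m\int_{s_1-a}^{s_1}u+m\int_{s_2}^{s_2+a}u.$$
Since $a\ge4m$, the inequality in \eqref{EQ_geod} yields $\int_{s_1}^{s_2}u\le e^{2a}(u(s_1)+u(s_2))$. Hence $J(z,w)\le2e^{2a}(W(z)+W(w))$ if $d(z,w)\ge a$. If $d(z,w)\le a$, then \eqref{EQ_geod} gives directly $J(z,w)\le(2+a)e^{2a}W(z)$. Thus $M(\nu)\le(2+\ell_2)e^{\ell_2}$, a bound depending only on $\kappa$.
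\end{proof}

\section{An explicit extension for one-parameter semigroups}\label{S_auto}

If $p\colon\UH\to\UH$ does not depend on $t$, then $f_t=h-t$, where $h'=1/p$, is an associated Loewner chain. Since $1/z$ is an automorphism of $\UH$, condition \eqref{EQ_contr} holds for $p$ if and only if it holds for $h'$. The next theorem applies, in particular, whenever $h'(\UH)$ satisfies condition (c) of Theorem~\ref{TH_sets}. For comparison, \cite[Theorem~5.6]{GH} requires $h'(\UH)$ to lie in a disk.

\begin{theorem}\label{TH_auto}
Let $k\in[0,1)$ and $\lambda:=(1+k)/(1-k)$. Let $h$ be holomorphic in $\UH$, with $\Re h'>0$ and $|h''(z)|\,\Re z\le k\,\Re h'(z)$. Then the formula
\begin{equation}\label{EQ_ext}
\tilde h(-\overline z):=h(z)-(1+\lambda)\Big(\Re h'(z)+\frac i\lambda\,\Im h'(z)\Big)\Re z,\qquad z\in\UH,
\end{equation}
defines a q.c.-extension of $h$ to $\CE$ that fixes $\infty$ and has maximal dilatation at most
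$$\lambda(2\lambda-1)=\frac{(1+k)(1+3k)}{(1-k)^2}.$$
For every $k$ there is such a function with $\K(h)\ge c\,(1-k)^{-2}$.
\end{theorem}

With $\lambda$ replaced by $1$, formula \eqref{EQ_ext} becomes the extension of Becker and Pommerenke \cite{BP}, see \cite[Theorem~5.1]{GH}.

\begin{proof}
Fix $z\in\UH$, and write $H:=\Re h'(z)$, $h'(z)=H(1+i\beta)$ and $(1+\lambda)h''(z)\,\Re z=H\omega$. Then $|\omega|\le(1+\lambda)k=\lambda-1$. Differentiating \eqref{EQ_ext}, we find that the differential of $\tilde h$ at $-\overline z$ is
$$\zeta\mapsto H\cdot L\big((\lambda+i\beta)\zeta+\omega\overline\zeta\big),\qquad L(\xi_1+i\xi_2):=\xi_1+i\xi_2/\lambda.$$
It preserves orientation, and its dilatation is at most $\lambda(\lambda+|\omega|)/(\lambda-|\omega|)\le\lambda(2\lambda-1)$.

Replace $h$ first by $h(\cdot+\varepsilon)$, $\varepsilon>0$, which satisfies the same hypothesis. The extended map is then continuous and piecewise smooth. It is a local homeomorphism of $\C$, because on $i\R$ the two one-sided differentials preserve orientation and agree in the tangential direction. It is quasiregular, and it has polynomial growth, since $|h'(z+\varepsilon)|=O(1+|z|^2)$. By Sto\"\i low's factorization \cite[\S5.5]{AIM}, it equals $g\circ\Phi$, where $\Phi$ is a q.c. automorphism of $\C$ and $g$ is entire. The function $g$ has polynomial growth and no critical points, so it is affine. Letting $\varepsilon\to0^+$ and using compactness, we obtain the first assertion.

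For the second assertion we may assume that $k\ge1/2$. Take $h(z):=\int_0^z(\tanh\zeta)^kd\zeta$, which satisfies the hypothesis because $\tanh$ maps $\UH$ into itself. For $0\le y\le\pi/2$,
$$h(iy)=\overline{h(-iy)}=ie^{i\pi k/2}\int_0^y\tan^kv\,dv,\qquad 0\le\Im h(iy)\le\pi/2.$$
Put $\delta:=e^{-1/(1-k)}$ and $A:=i[\pi/2-\delta,\pi/2]$. The annulus $\delta<|z-i\pi/2|<1$ separates $A$ from $-A$. So the curves joining these segments have modulus at most $2\pi(1-k)$.

On the other hand, the projection of $h(A)$ to $\R$ has length
$$\sin\frac{\pi k}2\int_0^\delta\cot^kv\,dv\ge\frac c{1-k}.$$
The vertical segments joining $h(A)$ to $h(-A)$ have length at most $\pi$, so their modulus is at least $c/(1-k)$. Hence $\K(h)\ge c\,(1-k)^{-2}$.
\end{proof}

\end{document}
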